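\documentclass[letterpaper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{C})}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\V}{\til{\mathcal{V}}}
\newcommand{\Rin}{\til{R_{\mathrm{in}}}}
\newcommand{\D}{\widehat{\mathfrak{D}}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\tri}{\triangle}

\title{Recovering representations from the extended deformation variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
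\maketitle

\begin{abstract}
Segerman's extended deformation variety describes $\PSL$ representations of a
cusped 3-manifold by means of ideal tetrahedra that are allowed to degenerate.
We give a short proof of his theorem that it recovers the irreducible
non-dihedral representations whenever all horo-normal surfaces are porous. The
proof writes each shape as a ratio of edge weights, after which developing
through a tetrahedron of any type amounts to solving two linear equations. We
also give a short proof that a suitable triangulation always exists. The original
theorem tacitly assumes that each peripheral subgroup fixes a point at infinity.
We show that this assumption is necessary, and determine exactly which
representations are recovered.
\end{abstract}

\section{Introduction}

A solution of Thurston's gluing equations \cite{thurston} on an ideal
triangulation places the cusps of the universal cover on
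$\partial\mathbb{H}^3=\CP$, and so gives a representation of the fundamental
group into $\PSL$. A representation can be missed if it forces the two ends of
an edge to the same point. Segerman \cite{segerman} dealt with this by letting
shapes be Laurent series in a variable $\zeta$. The result is his
\textbf{extended deformation variety} $\D(M;\T)$, which has a map $\R_\T$ to the
representation variety, defined up to conjugation. It is made of pieces indexed
by certain \textbf{horo-normal surfaces}, which record the edges that collapse.
These surfaces have to be \textbf{porous}, meaning roughly that one can reach
every cusp while avoiding the collapsed part of the triangulation. Full
definitions are in Section \ref{xdv}.

Notation for the results: throughout, $\overline M$ is a compact connected
oriented 3-manifold bounded by one or more tori, $M$ is its interior, and $\V$ is
the set of cusps of the universal cover $\til M$. A representation
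$\rho:\pi_1M\to\PSL$ is \textbf{irreducible} if its image fixes no point of
$\CP$. It is \textbf{dihedral} if its image is $A\rtimes\Z_2$, where $A$ is
abelian and $\Z_2$ inverts $A$. Following \cite{kss}, an \textbf{anchoring} of
$\rho$ is a $\rho$-equivariant map $\Psi:\V\to\CP$, and $\rho$ is
\textbf{anchorable} if it has one. Choosing $\Psi$ one orbit at a time, we see
that this happens exactly when the image of each peripheral subgroup fixes a
point of $\CP$.

\begin{thm}\label{main}
Suppose that all horo-normal surfaces of the ideal triangulation $\T$ of $M$ are
porous. Then, up to conjugation, the image of $\R_\T$ consists of precisely the
representations that have an anchoring with at least three values. In
particular, an irreducible non-dihedral representation is in the image if and
only if it is anchorable.
\end{thm}

\begin{thm}\label{exists}
Every such $M$ has an ideal triangulation $\T_*$ all of whose horo-normal
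surfaces are porous. Thus the conclusion of Theorem \ref{main} holds for $\T_*$.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{segerman}, with one correction.
Anchorability is not mentioned in the statements there, but is assumed in the
proof \cite[Definition 9.3]{segerman}. A peripheral subgroup can however map
onto a Klein four-group, which has no fixed point; see \cite[Section 2]{kss}. In
Section \ref{example} we use this to give a counterexample to the uncorrected
statements. So we prove Segerman's conclusion for every representation for which
it is true. If $M$ has one cusp then no correction is needed (Remark
\ref{one cusp}).

We keep Segerman's outline for Theorem \ref{main}: choose an anchoring, attach
arbitrary first order data to the edges that it collapses, read off shapes, and
induct along chains of triangles. In \cite{segerman} the induction rests on a
study of when lowest order information survives developing. That study uses the
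Bruhat--Tits tree, the tree dual to the surface, and a case analysis to exclude
cancellation \cite[Section 6]{segerman}. Here all of this is replaced by Lemma
\ref{develop}, which has no cases. Theorem \ref{exists} is proved in
\cite[Section 8.2]{segerman} by four algorithms, which insert pillows along
strips of triangles chosen for each surface, while tracking the descendants of
the surfaces. We show instead that it is enough for one finite set of cusps,
written down in advance, to be pairwise joined by edges. A one-paragraph
construction from Amendola \cite{amendola}, which we include, supplies the edges.
No result of \cite{segerman} is used.

Our edge weights are a variant of the Ptolemy coordinates of Garoufalidis,
D.~Thurston and Zickert \cite{gtz, zickert}, and the formula for shapes in terms
of them is standard in the non-degenerate case. The closest later work is that
of Goerner and Zickert \cite{gz}. They detect irreducible representations with a
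different variety, in which Ptolemy coordinates may vanish, using extra edge
relations and auxiliary 2-3 moves. They suggest, without pursuing it, that their
methods might make Segerman's variety more explicit. Kalelkar, Schleimer and
Segerman \cite{kss} recover any representation having an anchoring with infinite
image from the ordinary gluing equations, on a triangulation that depends on the
representation. Neither paper proves the theorems above.

Theorem \ref{exists} is proved in Section \ref{porous} and Theorem \ref{main} in
Section \ref{reps}. These two sections are independent.

\section{Motivation}

Write $[P,Q]$ for the determinant of two vectors. If four points of a projective
line are represented by vectors $P_a,P_b,P_c,P_d$, then their cross ratio is
\begin{equation}\label{cr}
\frac{[P_a,P_c]\,[P_b,P_d]}{[P_a,P_d]\,[P_b,P_c]}.
\end{equation}
An anchoring gives a vector at each cusp, up to scale, and so a determinant on
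each edge. Where this determinant vanishes we will replace it by a non-zero
multiple of $\zeta$. The new numbers need not be the determinants of any family
of vectors. But in developing we only ever add one vertex $d$ to an uncollapsed
edge $ab$. Then $P_a,P_b$ is a basis, so we can prescribe $[P_a,P_d]$ and
$[P_b,P_d]$ as we please. Since (\ref{cr}) involves only multiplication and
division of determinants, leading terms have no opportunity to cancel.

\section{The extended deformation variety}\label{xdv}

This section recalls the definitions of \cite[Sections 7 and 9]{segerman}. Let
$\til\T$ be the lift of $\T$ to $\til M$; its vertex set is $\V$. Simplices of
$\til\T$ may have self-identifications. The letters $a,b,c,d$ therefore denote
corners of a model simplex, and $ab$ denotes the edge between two of its corners.

\begin{defn}
Divide the edges of $\T$, and hence of $\til\T$, into \textbf{zero-length} and
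\textbf{positive-length} edges, with at least one of the latter. A
\textbf{cluster} is a maximal set of cusps in $\V$ connected to each other by
paths of zero-length edges. We require that there are \textbf{no bad loops}:
each positive-length edge joins two different clusters. The \textbf{type} of a
simplex lists the sizes of the parts into which the clusters divide its corners.
Triangles have type 111, 21 or 3, and tetrahedra have type 1111, 211, 22, 31 or
4.

The vertices of $\T$ and the simplices with only zero-length edges form a
subcomplex. The boundary $S$ of its regular neighbourhood is the associated
\textbf{horo-normal surface}. The complement of the neighbourhood is the
\textbf{inside region}, and $\Rin$ is its preimage in $\til M$. The surface is
\textbf{porous} if $\Rin$ is connected and every cusp is an end of a
positive-length edge.
\end{defn}

The inside region misses the simplices with no positive-length edge. It meets
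any other model simplex in a connected set containing the midpoints of the
positive-length edges.

Let $K=\C((\zeta))$ and $\OO=\C[[\zeta]]$. For $x,y\in K^*$ we write $x\sim y$ if
$x$ and $y$ have the same leading term, that is, if $x/y\in1+\zeta\OO$. This
relation respects products and quotients. A point of $\mathbb{P}^1(K)$ is
represented by a vector in $\OO^2$ that is non-zero modulo $\zeta$. Setting
$\zeta=0$ gives its \textbf{residue} in $\CP$, called the direction from the home
vertex in \cite{segerman}.

\begin{defn}\label{data}
For each tetrahedron of $\T$ not of type 4, fix a positively oriented ordering
$abcd$ of its corners. Choose it so that $ac$ has zero length in types 211 and
22, and so that $a$ is the corner separated from the other three in type 31.
\textbf{Shape data} for $S$ consist of a triple $(w_1,w_2,w_3)$ for each of these
tetrahedra, of the following form.
\begin{itemize}
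\item In types 1111, 211 and 22, with $k=0,1,2$ respectively,
\[
w_1\in\C^*\zeta^k,\qquad w_1\neq1,\qquad
w_2=\frac1{1-w_1},\qquad w_3=\frac{w_1-1}{w_1}.
\]
\item In type 31, $w_1,w_2,w_3\in\C^*$ and $w_1w_2w_3=-1$.
\end{itemize}
These are the \textbf{dihedral angles} at $ab$, $ac$, $ad$ respectively, and at
the opposite edges. Only the angles at positive-length edges are ever used.
\end{defn}

Now let $abcd$ be any ordering of the corners of a tetrahedron of $\til\T$ in
which $ab$ has positive length. Let $w(abcd)$ be the dihedral angle at $ab$ if
the ordering is positively oriented, and its inverse if not. Given distinct
positions in $\mathbb{P}^1(K)$ for $a,b,c$, we \textbf{develop} from $abc$ to
$abd$ by placing $d$ so that the cross ratio (\ref{cr}) equals $w(abcd)$. The
positions of $a,b,d$ are again distinct. A \textbf{chain} is a sequence of
triangles related by such steps, and it is \textbf{valid} if its first triangle
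has type 111.

\begin{rmk}\label{chains}
If $S$ is porous then any two triangles not of type 3 are joined by a chain.
Indeed, by following a generic path in $\Rin$ we reduce to two faces $abc$, $abd$
of one tetrahedron. If $ab$ has positive length then one step suffices.
Otherwise $ac$ and $ad$ have positive length, and we go by way of $acd$.
\end{rmk}

We start developing along a valid chain from three positions with distinct
residues. Such a triple is represented by $P,Q,P+Q$ for some basis $P,Q$ of
$\OO^2$, so any two such triples differ by an element of $\mathrm{GL}(2,\OO)$.
This group preserves cross ratios and acts on residues through
$\mathrm{GL}(2,\C)$. Hence the choice of triple changes the residues of all
developed positions by a single M\"obius transformation.

\begin{defn}\label{variety}
Let $S$ be porous, with at least one triangle of type 111. Then $\D(M;\T;S)$ is
the set of shape data satisfying the \textbf{consistent development condition}:
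valid chains with the same first triangle give positions with the same residue
to any cusp that they both reach. The disjoint union over all such $S$ is
$\D(M;\T)$.

Given $Z\in\D(M;\T;S)$, fix a triangle $\tri$ of $\til\T$ of type 111. Chains
from $\tri$ reach every cusp, and the residues of the developed positions define
the \textbf{developing map} $\Phi_Z:\V\to\CP$. The representation
$\rho=\R_\T(Z)$ is defined by
\begin{equation}\label{holonomy}
\Phi_Z(\gamma v)=\rho(\gamma)\Phi_Z(v)
\quad\text{for all $\gamma\in\pi_1M$ and the three vertices $v$ of $\tri$.}
\end{equation}
\end{defn}

\section{Porous horo-normal surfaces}\label{porous}

\subsection{A condition on the edges}

\begin{lemma}\label{criterion}
Let $S$ be horo-normal. Suppose that for each cluster $C$, the set $\V\setminus
C$ spans a connected subgraph of the 1-skeleton of $\til\T$. Then $\Rin$ is
connected.
\end{lemma}

\begin{proof}
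Say that an edge \emph{leaves} a cluster $C$ if exactly one of its ends is in
$C$. Some edge does, since the 1-skeleton is connected and $C\ne\V$. Let $A$ be
the component of $\Rin$ containing its midpoint. Define a $\Z_2$-valued 1-cochain
$\alpha$ to be 1 on just those edges that leave $C$ and have midpoint in $A$. A
triangle has either zero or two sides leaving $C$, and in the second case their
midpoints lie in the same component of $\Rin$. So $\alpha$ is a cocycle.

With its vertices included, $\til\T$ is obtained from the universal cover of
$\overline M$ by coning off each boundary component, and so is simply connected.
Thus $\alpha=\delta f$ for some $f:\V\to\Z_2$. Both $C$ and $\V\setminus C$ span
connected subgraphs on which $\alpha$ vanishes, so $f$ is constant on each. As
$\alpha\neq0$, the constants differ. Hence every edge leaving $C$ has its
midpoint in $A$.

Clusters joined by an edge therefore determine the same component $A$, and so
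all clusters do. Every component of $\Rin$ contains the midpoint of an edge that
leaves some cluster, so $A=\Rin$.
\end{proof}

Choose a finite generating set $\Sigma$ of $\pi_1M$ containing the identity, and
a finite set $V_0\subset\V$ meeting every orbit. Put $F=\Sigma V_0$. The finite
sets $F$ and $\Sigma F$ do not depend on a triangulation.

\begin{lemma}\label{clique}
If every two distinct cusps in $\Sigma F$ are joined by an edge of $\til\T$, then
every horo-normal surface of $\T$ is porous.
\end{lemma}

\begin{proof}
The translates $\gamma F$ cover $\V$. Call $\gamma F$ and $\gamma sF$
\emph{neighbours} if $s\in\Sigma$. Any two translates are connected by a sequence
of neighbours. Neighbours overlap, since both contain $\gamma sV_0$. Their union
lies in $\gamma\Sigma F$, so its cusps are pairwise joined by edges.

Fix a horo-normal surface. If one translate of $F$ lay within a cluster then each
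of them would, and because of the overlaps there would be only one cluster. So
every translate meets at least two clusters. It follows that every cusp is an
end of a positive-length edge. It also follows that for any cluster $C$, all of
the sets $\gamma F\setminus C$ are non-empty. We can therefore join any two cusps
outside $C$ by an edge path avoiding $C$, by picking a cusp outside $C$ from each
term of a sequence of neighbours. Now apply Lemma \ref{criterion}.
\end{proof}

\subsection{Retriangulating}

We use the following standard facts \cite[Section 1.1]{matveev}. A compact
connected 3-manifold $N$ with non-empty boundary has a special spine $P$, and is
the mapping cylinder of a locally injective map $q:\partial N\to P$. Every
special spine is dual to an ideal triangulation, with 2-cells dual to edges. The
next lemma and its proof are taken from \cite[Section 1.2]{amendola}.

\begin{lemma}\label{arcs}
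Given finitely many pairs of distinct cusps in $\V$, there is an ideal
triangulation of $M$ whose lift has an edge joining each pair.
\end{lemma}

\begin{proof}
Join each pair by an arc in the universal cover of $\overline M$. By general
position, the projections $\alpha_i$ of these arcs are disjoint and properly
embedded. Let $N$ be their exterior. Then $\overline M$ is obtained from $N$ by
attaching 2-handles, with co-cores $\alpha_i$, along disjoint curves
$m_i\subset\partial N$. Take $P$ and $q$ as above. Isotope the $m_i$ so that the
curves $q(m_i)$ are in general position in $P$ and each crosses a triple line.
Extend the core of the $i$th handle through the mapping cylinder to a disk $D_i$
attached along $q(m_i)$. Then $\overline M$ collapses to $Q=P\cup\bigcup_iD_i$.

In $Q$ the curves $q(m_i)$ are triple lines, and their crossings with the old
triple lines are vertices. So are their double points, where the two new sheets
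arrive from opposite sides of $P$. Each new curve contains a vertex. Each 2-cell
of $P$ is cut along arcs that run out to its boundary, and so is cut into disks.
Thus $Q$ is a special spine. The arc $\alpha_i$ crosses $Q$ just once, in $D_i$.
Its chosen lift therefore passes from the collar of one cusp of the pair to the
collar of the other through a single 2-cell, and the dual edge joins the pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
Apply Lemma \ref{arcs} to all pairs of distinct cusps in $\Sigma F$, and then
apply Lemma \ref{clique}.
\end{proof}

\section{Representations}\label{reps}

Let $\Psi$ be a non-constant anchoring of $\rho$. Give an edge zero length if
$\Psi$ agrees at its two ends. This rule is invariant under $\pi_1M$, leaves some
edge with positive length, and creates no bad loops. So it defines a horo-normal
surface $S$.

View each $\Psi(v)$ as a line in $\C^2$. For each oriented edge $e$ of $\til\T$,
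from $u$ to $v$ say, choose a non-zero bilinear form
$\beta_e:\Psi(u)\times\Psi(v)\to\C$, so that
\begin{equation}\label{forms}
\beta_{\bar e}(y,x)=-\beta_e(x,y),\qquad
\beta_{\gamma e}(gx,gy)=\beta_e(x,y).
\end{equation}
Here $\bar e$ is the reverse of $e$, and $g\in\SL$ is either lift of
$\rho(\gamma)$; the sign of $g$ has no effect. On positive-length edges we take
the determinant. On zero-length edges we choose freely on one oriented edge over
each edge of $\T$, and extend by (\ref{forms}). There is no conflict, because a
deck transformation that preserves an edge fixes its midpoint and so is trivial.
These free choices take the place of Segerman's offsets.

Pick any non-zero vectors $p_v\in\Psi(v)$, and define the \textbf{weight} of $e$
by
\[
\lambda_e=\begin{cases}
\beta_e(p_u,p_v)&\text{if $e$ has positive length,}\\
\beta_e(p_u,p_v)\,\zeta&\text{if $e$ has zero length.}
\end{cases}
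\]
For every edge,
\begin{equation}\label{weights}
\lambda_e\neq0,\qquad \lambda_{\bar e}=-\lambda_e,\qquad
\lambda_e\equiv[p_u,p_v]\pmod\zeta.
\end{equation}
For an ordered tetrahedron of $\til\T$, put
\[
r(abcd)=\frac{\lambda_{ac}\lambda_{bd}}{\lambda_{ad}\lambda_{bc}}.
\]
Each corner occurs once above and once below, so $r$ does not depend on the choice
of the $p_v$. By (\ref{forms}) it is therefore invariant under $\pi_1M$.

\begin{lemma}\label{shapes}
There are shape data $Z$ for $S$ such that $w(abcd)\sim r(abcd)$ whenever $ab$
has positive length.
\end{lemma}

\begin{proof}
Order a tetrahedron as in Definition \ref{data}. Like $w$, the function $r$ is
unchanged by double transpositions of the corners and is inverted by exchanging
the last two. So we need only consider
\[
r_1=r(abcd)=-Y/W,\qquad r_2=r(acdb)=-W/X,\qquad r_3=r(adbc)=-X/Y,
\]
where $X=\lambda_{ab}\lambda_{cd}$, $Y=\lambda_{ac}\lambda_{db}$ and
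$W=\lambda_{ad}\lambda_{bc}$. Note that $r_1r_2r_3=-1$.

In type 31 we have $X,Y,W\in\C^*\zeta$, and we take $w_i=r_i$.

In the other types $X,W\in\C^*$ and $Y\in\C^*\zeta^k$, and we take $w_1=r_1$. By
(\ref{weights}) and the Pl\"ucker identity
$[p_a,p_b][p_c,p_d]+[p_a,p_c][p_d,p_b]+[p_a,p_d][p_b,p_c]=0$, we have
$X+Y+W\equiv0\pmod\zeta$. Hence $1-w_1=(W+Y)/W\sim-X/W$. So $w_1\ne1$ and
$w_2\sim r_2$. Both triples have product $-1$, so also $w_3\sim r_3$.
\end{proof}

\begin{lemma}\label{develop}
Develop $Z$ along a valid chain, starting with each vertex $v$ of the first
triangle at $\Psi(v)$. Then the positions of the corners of each triangle in the
chain are represented by vectors in $\OO^2$ such that
\begin{equation}\label{invariant}
P_a\equiv p_a\pmod\zeta\quad\text{for each corner $a$},\qquad
[P_a,P_b]\sim\lambda_{ab}\quad\text{for each side $ab$}.
\end{equation}
In particular, every developed position of a cusp $v$ has residue $\Psi(v)$.
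\end{lemma}

\begin{proof}
The first triangle has type 111, so there we can take $P_a=p_a$ at each corner.
Suppose that (\ref{invariant}) holds for $abc$ and that the next triangle is
$abd$. By Lemma \ref{shapes},
\[
\mu:=w(abcd)\,\lambda_{ad}\,\frac{[P_b,P_c]}{[P_a,P_c]}
\ \sim\ r(abcd)\,\frac{\lambda_{ad}\lambda_{bc}}{\lambda_{ac}}=\lambda_{bd},
\]
and in particular $\mu\in\OO$. As $ab$ has positive length, $[P_a,P_b]$ is a unit
of $\OO$. So there is a unique $P_d\in\OO^2$ with
\[
[P_a,P_d]=\lambda_{ad},\qquad [P_b,P_d]=\mu.
\]
By the choice of $\mu$, the cross ratio (\ref{cr}) is $w(abcd)$, so $P_d$
represents the developed position of $d$. The sides of $abd$ satisfy
(\ref{invariant}) by construction. Finally, by (\ref{weights}) the two equations
for $P_d$ reduce modulo $\zeta$ to $[p_a,P_d]\equiv[p_a,p_d]$ and
$[p_b,P_d]\equiv[p_b,p_d]$. Since $p_a,p_b$ is a basis of $\C^2$, we get
$P_d\equiv p_d$.
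\end{proof}

The remaining steps are elementary. The first and last paragraphs below follow
\cite[Section 9]{segerman}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\rho$ has an anchoring $\Psi$ with at least three values, and
construct $S$ and $Z$ as above. By hypothesis $S$ is porous. If no triangle had
type 111, then $\Psi$ would take the same two values on consecutive triangles of
any chain. By Remark \ref{chains}, and since every cusp is an end of a
positive-length edge, it would take only two values on $\V$. So there is a
triangle of type 111.

By Lemma \ref{develop}, $Z$ satisfies the consistent development condition and
$\Phi_Z=\Psi$. Equivariance of $\Psi$ now gives (\ref{holonomy}). Thus
$Z\in\D(M;\T;S)$ and $\R_\T(Z)=\rho$.

Conversely, suppose that $\rho=\R_\T(Z)$ for some $Z\in\D(M;\T)$. The map
$\Phi_Z$ takes three values on $\tri$, and we claim that it is an anchoring. Given
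$\gamma$, develop along a chain from $\tri$ to $\gamma\tri$. By (\ref{holonomy})
the final triple of positions has distinct residues, and is the image of the
initial triple under some $g\in\mathrm{GL}(2,\OO)$ that acts on residues as
$\rho(\gamma)$. Take a second chain from $\tri$, placing a given cusp $v$ at $x$.
Its $\gamma$-translate has the same dihedral angles, so appending this translate
to the first chain places $\gamma v$ at $gx$. Taking residues gives
$\Phi_Z(\gamma v)=\rho(\gamma)\Phi_Z(v)$, as claimed.

It remains to see that any anchoring of an irreducible non-dihedral $\rho$ has at
least three values. Its set of values is invariant, so cannot be one point. If it
is two points, conjugate them to $0$ and $\infty$. The image of $\rho$ then
consists of an abelian group $A$ of maps $z\mapsto tz$ and, by irreducibility, a
coset of maps $z\mapsto t/z$. The latter are involutions that invert $A$, so
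$\rho$ is dihedral, a contradiction.
\end{proof}

\section{Example: a representation that cannot be recovered}\label{example}

Let $\overline M=(T^2\times[0,1])\mathbin{\#}(S^1\times S^2)$. Then
$\pi_1M=\Z^2*\Z$, and the factor $\Z^2$ is peripheral. Let $\rho$ send the
generators of $\Z^2$ to the commuting maps $z\mapsto-z$ and $z\mapsto1/z$, and
the generator of $\Z$ to $z\mapsto z+1$.

The first two maps have fixed sets $\{0,\infty\}$ and $\{1,-1\}$. So $\rho$ is
irreducible and has no anchoring. In a group $A\rtimes\Z_2$ as above, all
elements of infinite order lie in $A$ and so commute. The image of $\rho$ contains
$z\mapsto z+1$ and its conjugate $z\mapsto z/(z+1)$, which do not commute. So
$\rho$ is not dihedral. Nevertheless, by Theorem \ref{main} it is not in the
image of $\R_{\T_*}$. The converse direction of that theorem did not use the
hypothesis on $\T$, so in fact $\rho$ is missed by every triangulation.

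\begin{rmk}\label{one cusp}
If $\partial\overline M$ is a single torus then every representation is
anchorable, by a standard argument. The obstruction to lifting $\rho$ to $\SL$ is
a class in $H^2(\overline M;\Z_2)$. It vanishes on the boundary torus, because
this torus is null-homologous. So the restriction of $\rho$ to the torus lifts to
a group of commuting matrices, and these share an eigenline. The statements of
\cite{segerman} about manifolds with one cusp, including those on the
A-polynomial, are therefore not affected by the example.
\end{rmk}

\section{Further questions}

\begin{enumerate}
\item How many tetrahedra are needed in Theorem \ref{exists}, in terms of the
size of a given triangulation of $M$?
\item Can the variety be enlarged so that it also describes the representations
that have no anchoring?
\end{enumerate}

\end{document}
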